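\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notationconv}[theorem]{Notation/Convention}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathscr A}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cO}{\mathscr O}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}
\newcommand{\gM}{\mathfrak M}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\Spec}{Spec}
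\DeclareMathOperator{\Def}{Def}

\begin{document}

\title{Smoothability of polygonal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polygonal singularity of signature $(p_1,\dots,p_n)$ is a normal surface singularity with the resolution graph of a Fuchsian singularity of genus $0$. For $n=3$ these are Dolgachev's triangle singularities, and Looijenga, Pinkham and Wahl determined which of them are smoothable. We extend their theorem to all $n$. Every polygonal singularity with $p_1+\dots+p_n\le 22$ is smoothable, except in two signatures, while for $p_1+\dots+p_n\ge 23$ the general one is not. The first exception is the known triangle $(2,10,10)$. The second is the signature $(2,\dots,2)$ with eleven entries, where the smoothable singularities form an explicit hypersurface in $M_{0,11}$. The proof lets the $n$ arms of a configuration of rational curves on a $K3$ surface collide into three chains on a $K3$ surface of Picard number $20$.
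\end{abstract}

\maketitle

\section{Introduction}

One of the first questions to ask about a normal surface singularity is whether it can be smoothed. Rational singularities always can. The simplest class for which the question is a serious one consists of Laufer's minimally elliptic singularities \cite{laufer}, and the problem of deciding which of these are smoothable has been studied since the work of Pinkham, Wahl and Looijenga \cite{pinkham74,wahl81,lw}. The answer is known for the three basic families. A simple elliptic singularity is smoothable if and only if its degree is at most $9$ \cite{pinkham74}. For cusps the answer is Looijenga's conjecture \cite{lo81}, proved by Gross, Hacking and Keel \cite{ghk}; see also \cite{engel}, and \cite{ps} for recent work on their quotients. Lastly, the triangle singularities $D_{p,q,r}$ are smoothable if and only if $p+q+r\le 22$ and $(p,q,r)\ne(2,10,10)$, by work of Wahl \cite{wahl82}, Looijenga \cite{lo83,lo84} and Pinkham \cite{pinkham83}.

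Triangle singularities are attached to the Fuchsian groups of genus $0$ with three elliptic points \cite{dolgachev}. A cocompact Fuchsian group of genus $0$ with any number of elliptic points gives a minimally elliptic singularity as well. The purpose of this paper is to carry the classification over to this larger family.

Let us be more precise. A \emph{signature} is a sequence $\bp=(p_1,\dots,p_n)$ of integers $p_i\ge2$ with $\sum 1/p_i<n-2$. We let $|\bp|:=\sum p_i$. A \emph{polygonal singularity of signature $\bp$} is a normal surface singularity which has a resolution whose exceptional divisor consists of smooth rational curves $D_0,\dots,D_n$ with
\begin{equation}\label{graph}
D_0^2=2-n,\qquad D_i^2=-p_i,\qquad D_0\cdot D_i=1,\qquad D_i\cdot D_j=0\qquad(1\le i\ne j\le n).
\end{equation}
We do not assume that it is quasi-homogeneous. Its \emph{modulus} is the point of $M_{0,n}$ defined by $D_0$ and the points $D_0\cap D_i$. For $n=4$ one gets the quadrilateral singularities, among them Arnold's $J_{3,0}$, $Z_{1,0}$, $Q_{2,0}$, $W_{1,0}$, $S_{1,0}$, $U_{1,0}$. The signature $(2,2,2,2,2)$ gives the singularity $N_{16}$, whose deformations were studied by Laza \cite{laza}.

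For $n\ge4$ these singularities are complete intersections, and hence smoothable, if $|\bp|\le12$, see \cite{ebeling}. In the other direction, Pinkham \cite{pinkham78} showed that a smoothing of negative weight compactifies to a $K3$ surface, and this requires $\sum(p_i-1)\le19$. What is new for $n\ge4$ is the presence of the modulus. It is not enough to know that the relevant $K3$ surfaces exist; one must know which points of $M_{0,n}$ they produce. Our main result is the following.

\begin{theorem}\label{thm:main}
For each signature $\bp$ there is a Zariski closed subset $\Sigma(\bp)\subset M_{0,n}$ such that a polygonal singularity of signature $\bp$ is smoothable if and only if its modulus belongs to $\Sigma(\bp)$. Moreover:
\begin{enumerate}
\item If $|\bp|\le22$, and $\bp$ is neither $(2,10,10)$ nor $(2^{11})$, then $\Sigma(\bp)=M_{0,n}$. In other words, every singularity with resolution graph \eqref{graph} is smoothable.
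\item $\Sigma(2,10,10)$ is empty, and $\Sigma(2^{11})$ is a nonempty hypersurface. It consists of the configurations $(x_1,\dots,x_{11})$ such that, after reordering,
\begin{equation}\label{octic}
\prod_{i=1}^{8}(x-x_i)=g(x)^2+r(x)\prod_{j=9}^{11}(x-x_j)^2
\end{equation}
for some polynomials $g,r$ with $\deg g\le4$ and $\deg r\le2$.
\item If $|\bp|\ge23$, then $\Sigma(\bp)$ has codimension at least $|\bp|-22$.
\end{enumerate}
\end{theorem}

For $n=3$ this is the theorem of Looijenga, Pinkham and Wahl. For $n=4$ it says that all quadrilateral singularities with $|\bp|\le22$ are smoothable, that at most finitely many cross-ratios are smoothable if $|\bp|=23$, and that none is if $|\bp|\ge24$. The substance of the theorem is in Items~(1) and~(2). For $|\bp|\ge23$ we describe $\Sigma(\bp)$ in terms of $K3$ surfaces, but we do not give equations for it.

In Section~\ref{sec:def} we translate the problem into one about star-shaped configurations of smooth rational curves on $K3$ surfaces. This follows the framework of Pinkham \cite{pinkham74,pinkham78} and Looijenga \cite{lo84}. We give complete proofs, because we need arbitrary smoothings of arbitrary singularities with the given graph. The outcome is that $\Sigma(\bp)$ is the closure of the image in $M_{0,n}$ of a family of $K3$ surfaces of dimension $19+n-|\bp|$. If $|\bp|=22$, source and target have the same dimension.

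Section~\ref{sec:collision} contains the main construction. In order to prove that a map between varieties of the same dimension is dominant, it suffices to find an isolated point in a fiber, possibly over a degenerate curve. This is how Mori and Mukai \cite{mm} proved that a general curve of genus $11$ lies on a $K3$ surface. Our degenerate curve is a smooth $\PP^1$ on which the $n$ marked points have come together in three clusters. Marked points can collide only if new algebraic classes appear, and we arrange that three clusters force Picard number $20$. Thus Item~(1) is reduced to embedding one lattice of rank $20$ into the $K3$ lattice. In Section~\ref{sec:lattice} we show, by means of Nikulin's criterion, that the clusters can be chosen so that the embedding exists, except in two signatures.

These two signatures are the subject of Section~\ref{sec:exceptions}. For $(2^{11})$ the $K3$ surfaces exist and have the expected number of moduli, but the map to $M_{0,11}$ has fibers of positive dimension. The situation is reminiscent of Mukai's exceptional genus $10$ \cite{mukai}.

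\begin{notationconv}
We work over $\CC$. In lists of signatures the order is disregarded, and an exponent denotes repetition. Root lattices are negative definite, and $\Lambda$ is the $K3$ lattice. We use two standard facts on isolated singularities.
\begin{itemize}
\item[(S1)] By openness of versality, the union of the smoothing components in the base of a versal deformation is the set of points whose fibers have only smoothable singularities. In particular, a limit of smoothable singularities is smoothable.
\item[(S2)] Smoothability depends only on the completed local ring, and it is unaffected by extension of the ground field. Hence, if a formal arc lies in a smoothing component, then the singular points of its generic fiber are smoothable.
\end{itemize}
\end{notationconv}

\section{Smoothings of polygonal singularities and $K3$ surfaces}\label{sec:def}

\subsection{Summary}
Fix a signature $\bp$, and let
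\[
d:=19+n-|\bp|=\dim M_{0,n}+22-|\bp|.
\]

\begin{definition}
A \emph{$\bp$-star} on a smooth $K3$ surface is a collection of smooth rational curves $C$ and $E_{i,j}$, for $1\le i\le n$ and $1\le j\le p_i-1$, such that $C\cdot E_{i,1}=E_{i,j}\cdot E_{i,j+1}=1$ and all other pairs are disjoint. The curves $E_{i,j}$ with fixed $i$ form the $i$-th \emph{arm}. The \emph{modulus} of the star is the point of $M_{0,n}$ defined by $C$ and the points $C\cap E_{i,1}$. We let $\Sigma(\bp)\subset M_{0,n}$ be the Zariski closure of the set of moduli of $\bp$-stars.
\end{definition}

The goal of the section is the following result, which for $n=3$ goes back to Looijenga \cite{lo84}.

\begin{proposition}\label{prp:reduction}
A polygonal singularity of signature $\bp$ is smoothable if and only if its modulus belongs to $\Sigma(\bp)$. Moreover $\dim\Sigma(\bp)\le d$.
\end{proposition}

\subsection{The quasi-homogeneous model}
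Given $t=(x_1,\dots,x_n)\in M_{0,n}$, let $\cC_t$ be the orbifold $\PP^1$ with a point of order $p_i$ at $x_i$. Let $K$ be its canonical bundle; it has degree $n-2-\sum1/p_i>0$. The graded ring
\[
R_t:=\bigoplus_{k\ge0}H^0(\cC_t,K^k)
\]
is normal and Gorenstein, with canonical module $R_t(1)$. The complement of the vertex in $\Spec R_t$ is the $\CC^*$-bundle over $\cC_t$ associated to $K$, and the vertex is a polygonal singularity $X_t$ of modulus $t$. See \cite{dolgachev,pinkham77,watanabe}. By Serre duality $H^1(K^k)=0$ for $k\ge2$. Recall also that a line bundle on $\cC_t$ is determined by its degree and its isotropy characters.

\begin{lemma}\label{lmm:graded}
Let $X$ be a polygonal singularity of modulus $t$. Filter its local ring by the order of vanishing along $D_0$. Then the associated graded ring is $R_t$.
\end{lemma}

\begin{proof}
Contract $D_1,\dots,D_n$ in the resolution, and regard the resulting points of type $\frac1{p_i}(1,1)$ as orbifold points. The exceptional divisor $\cD$ of this orbifold surface is $\cC_t$. Its conormal bundle has the same degree and isotropy characters as $K$, hence it is $K$. The theorem on formal functions gives $H^1(\cO(-k\cD))=0$ for $k\ge2$. Therefore $H^0(\cO(-k\cD))\to H^0(K^k)$ is surjective for $k\ge1$, and it is trivially so for $k=0$.
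\end{proof}

Let $\cA$ be the Atiyah algebra of $K$, i.e.~the extension
\[
0\longrightarrow\cO\longrightarrow\cA\longrightarrow K^{-1}\longrightarrow0
\]
with class $c_1(K)\in H^1(K)$.

\begin{lemma}\label{lmm:atiyah}
The space $H^0(\cA\otimes K^k)$ vanishes for $k<0$ and for $k=1$, and $H^0(\cA)=H^0(\cO)=\CC$. The space $H^1(\cA\otimes K^k)$ vanishes for $k=1$ and for $k\ge3$, and it has dimension $1$ for $k=2$. Lastly, $H^1(\cA)\cong H^1(K^{-1})$.
\end{lemma}

\begin{proof}
Use the long exact cohomology sequences. For $k=1$ one has $H^0(K)=H^1(\cO)=0$, and the coboundary $H^0(\cO)\to H^1(K)$ is an isomorphism because $\deg K\ne0$.
\end{proof}

\subsection{The semiuniversal deformation}
Let $T^1=\bigoplus T^1_k$ be the space of first order deformations of $X_t$. Since $X_t$ is normal, $T^1$ injects into the first cohomology of the tangent sheaf of the punctured cone \cite{schlessinger}. This means that $T^1_k\subset H^1(\cA\otimes K^k)$. By Lemma~\ref{lmm:atiyah}, the part of positive weight is $T^1_2$, and it has dimension at most $1$. Furthermore, the composition
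\[
T_tM_{0,n}\longrightarrow T^1_0\hookrightarrow H^1(K^{-1}),
\]
where the first map comes from the flat family $\{R_{t'}\}$, is the Kodaira--Spencer isomorphism for $\cC_t$. Thus $T^1_0=T_tM_{0,n}$.

By \cite{pinkham74,rim}, the formal semiuniversal deformation of $X_t$ can be chosen $\CC^*$-equivariant, and it is then versal for equivariant deformations. We write its base as
\begin{equation}\label{base}
\Def=\Spec\CC[[y,v,u]]/I,\qquad \deg y_i=0,\quad\deg v_j>0,\quad\deg u=-2.
\end{equation}
Here $y$ and $v$ are sets of variables, $u$ is a single variable (let $u\in I$ if $T^1_2=0$), and $I$ is generated by homogeneous power series. The subscheme $\{u=v=0\}$ is the completion of $M_{0,n}$ at $t$, with the family $\{R_{t'}\}$. If $z$ denotes a set of homogeneous generators of $R_t$, the total space is defined by homogeneous power series $\Phi(z,y,v,u)$.

\begin{lemma}\label{lmm:dimension}
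Every smoothing component of $\Def$ has dimension $d+2$.
\end{lemma}

\begin{proof}
For a quasi-homogeneous Gorenstein surface singularity, the dimension of a smoothing component is equal to the Milnor number $\mu$ of the smoothing. This is due to Wahl \cite{wahl81,wahl85} and Greuel--Looijenga \cite{gl}; see Theorems~1.1 and~1.2 of \cite{wahl15}. The Laufer--Steenbrink formula \cite{steenbrink} states that $1+\mu=12p_g+K_Y^2+\chi_{\rm top}(D)$, where $Y$ is a good resolution with exceptional divisor $D$. In our case $p_g=\sum_{k\ge0}h^1(K^k)=1$ and $\chi_{\rm top}(D)=n+2$. Adjunction gives
\begin{equation}\label{canonical}
K_Y=-2D_0-D_1-\dots-D_n,\qquad K_Y^2=8-|\bp|.
\end{equation}
Hence $\mu=21+n-|\bp|$.
\end{proof}

\begin{lemma}\label{lmm:equising}
No smoothing component is contained in $\{v=0\}$.
\end{lemma}

\begin{proof}
Consider a scheme-theoretic point of $\{v=0\}$, with residue field $\kappa$. The equations $\Phi(z,y,0,u)$ of its fiber differ from the equations $\Phi(z,y,0,0)$ of a ring $R_{t'}$ over $\kappa$ by terms of higher degree in $z$. By flatness, the relations among the latter lift to relations among the former, again by adding terms of higher degree. Thus the associated graded ring of $\kappa[[z]]/(\Phi)$ is $R_{t'}$. The weighted blow-up of the origin is therefore an orbifold with exceptional curve $\cC_{t'}$ and conormal bundle $K$. Hence the origin has resolution graph \eqref{graph}, and it is a singular point by \eqref{canonical}.
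\end{proof}

\subsection{Pinkham's compactification}
An \emph{extension} of $R_t$ is a graded algebra $B$, with a nonzero divisor $w\in B_1$, such that $B/wB\cong R_t$. It is \emph{trivial} if $(B,w)\cong(R_t[w],w)$. We associate to it the Deligne--Mumford stack and the divisor
\[
\cS:=[(\Spec B\setminus\{0\})/\CC^*],\qquad\cC:=\{w=0\}\cong\cC_t.
\]
Then $\cS$ is smooth along $\cC$, the normal bundle of $\cC$ is $K$, and $\cS\setminus\cC$ is the affine surface $\Spec B/(w-1)$. The ring $B$ is Gorenstein of dimension $3$, with canonical module $B$. Hence $\cS$ is normal, and
\begin{equation}\label{cohomology}
\omega_{\cS}\cong\cO_{\cS},\qquad H^0(\cO_{\cS}(k\cC))=B_k,\qquad H^1(\cO_{\cS}(k\cC))=0\qquad(k\in\ZZ).
\end{equation}

\begin{lemma}[Pinkham \cite{pinkham78}]\label{lmm:pinkham}
\begin{enumerate}
\item If $\cS$ is smooth, the minimal resolution of its coarse space is a $K3$ surface, and the inverse image of $\cC$ is a $\bp$-star of modulus $t$.
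\item If there exists a $\bp$-star of modulus $t$, then $X_t$ is smoothable.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\omega_{\cS}$ is trivial, the orbifold points of $\cS$ are of type $\frac1{p_i}(1,-1)$, with $\cC$ as a coordinate axis. Thus Item~(1) follows from \eqref{cohomology}.

Given a $\bp$-star, let $H:=C+\sum(1-j/p_i)E_{i,j}$. Then $H\cdot E_{i,j}=0$ and $H^2=H\cdot C=\deg K$, so that $H$ is big and nef. Contract the curves orthogonal to $H$. These are the arms, and possibly some curves disjoint from the star. Let $\cS$ be the resulting surface, with its orbifold structure at the images of the arms. The image of $C$ is an ample divisor $\cC\cong\cC_t$, with normal bundle $K$ by adjunction. By Kawamata--Viehweg vanishing and $H^1(\cO_{\cS})=0$, the ring $B=\bigoplus H^0(\cO_{\cS}(k\cC))$ is an extension of $R_t$. The map $w\colon\Spec B\to\CC$ deforms $X_t$ to a surface with at most rational double points, and Item~(2) follows from (S1).
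\end{proof}

Let $\gM$ be the stack of extensions $(B,w)$ of the rings $R_t$, for varying $t$, with a labeling of the orbifold points. It is an algebraic stack of finite type. In fact the rings $B$ are generated in bounded degrees and have a fixed Hilbert function, so that smooth charts are obtained from open subsets of multigraded Hilbert schemes \cite{hs}. There is a morphism $\gM\to M_{0,n}$. Let $\gM^{sm}\subset\gM$ be the open substack where $\cS$ is smooth. The curves of a $\bp$-star span a nondegenerate lattice of rank $1+|\bp|-n=20-d$. By Lemma~\ref{lmm:pinkham} and the Torelli theorem,
\begin{equation}\label{moduli}
\dim\gM^{sm}\le d.
\end{equation}

The substitution $v_j\mapsto v_jw^{\deg v_j}$ turns the family over $\Def\cap\{u=0\}$ into a family of extensions, and this is a semiuniversal deformation of the point $o:=(R_t[w],w)$ of $\gM$, cf.~\cite{pinkham74}. Indeed, a deformation of $o$ over an Artin ring $\Gamma$ is the same as an equivariant deformation of $R_t$ over $\Gamma[w]$ which is trivial over $\CC[w]$. An equivariant classifying map has to send $u$ to $0$, and $v_j$ to a multiple of $w^{\deg v_j}$. Note also that the Lie algebra of the automorphism group of $o$ is $\bigoplus_{k\le0}H^0(\cA\otimes K^k)$, which has dimension $1$.

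\subsection{The direction of positive weight}

\begin{proposition}\label{prp:axis}
Let $Z\subset\Def$ be a smoothing component. Then
\begin{enumerate}
\item $Z$ contains the $u$-axis, and
\item $Z$ contains a nonconstant arc of the form $y=0$, $u=0$, $v_j=c_jw^{\deg v_j}$, with $c_j\in\CC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $u$ vanishes on $Z$. Then $Z$ is a component of the base of the semiuniversal deformation of $o$, and its generic point maps to $\gM^{sm}$. Since the automorphism group of $o$ has dimension $1$, we get $\dim Z\le d+1$ from \eqref{moduli}. This contradicts Lemma~\ref{lmm:dimension}.

Thus $u$ does not belong to the prime ideal $\mathfrak q\subset\CC[[y,v,u]]$ of $Z$. Let $Z^0:=Z\cap\{u=v=0\}$. We claim that
\begin{equation}\label{product}
Z^0\times(u\text{-axis})\subset Z.
\end{equation}
The ideal $\mathfrak q$ is $\CC^*$-invariant, hence it is generated by homogeneous elements $f$. If $\deg f>0$, then $f(y,0,u)=0$. If $\deg f\le0$, then $f=u^jf'$ with $\deg f'\in\{0,1\}$, because $u$ is the only variable of negative degree. Then $f'\in\mathfrak q$, and $f'(y,0,u)=f'(y,0,0)$ vanishes on $Z^0$. This proves \eqref{product}, and with it Item~(1).

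By Lemma~\ref{lmm:equising} the inclusion \eqref{product} is strict. Hence
\[
\dim Z^0\le\dim Z-2<\dim(Z\cap\{u=0\}).
\]
The equations of $Z\cap\{u=0\}$ are homogeneous polynomials in $v$ with coefficients in $\CC[[y]]$. By the inequality above, they define a nonempty closed subscheme of a weighted projective space over $\CC[[y]]$. By properness it has a point over $y=0$, and this is Item~(2).
\end{proof}

\begin{proposition}\label{prp:analytic}
A polygonal singularity $X$ of modulus $t$ is smoothable if and only if $X_t$ is.
\end{proposition}

\begin{proof}
The Rees construction for the filtration of Lemma~\ref{lmm:graded} gives an equivariant deformation of $X_t$, with a parameter $s$ of degree $-1$, whose fibers for $s\ne0$ are isomorphic to $X$. If $X$ is smoothable, so is $X_t$ by (S1). For reasons of degree, an equivariant classifying map has the form $y=0$, $v=0$, $u=cs^2$. If $X_t$ is smoothable, this arc lies in a smoothing component by Proposition~\ref{prp:axis}, and hence $X$ is smoothable by (S2).
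\end{proof}

\subsection{From local to global smoothings}
The extension defined by the arc of Proposition~\ref{prp:axis}(2) need not be a $K3$ surface. The next lemma allows us to deform it to one.

\begin{lemma}\label{lmm:obstruction}
Let $(B,w)$ be a nontrivial extension of $R_t$. If the singularities of $\cS$ are smoothable, then $(B,w)$ belongs to the closure of $\gM^{sm}$.
\end{lemma}

\begin{proof}
Let $\cT:=T_{\cS}(-\log\cC)$. We will show that $H^2(\cT)=0$. The sheaf $\cT$ is reflexive of rank $2$ with determinant $\cO(-\cC)$, and $\omega_{\cS}$ is trivial. By Serre duality,
\[
H^2(\cT)^\vee\cong H^0(\cT^\vee)\cong H^0(\cT(\cC)).
\]
The restriction of $\cT(k\cC)$ to $\cC$ is $\cA\otimes K^k$. By Lemma~\ref{lmm:atiyah} we get $H^0(\cT(\cC))=H^0(\cT)$, and the restriction $H^0(\cT)\to H^0(\cA)=\CC$ is injective.

Suppose that $0\ne\theta\in H^0(\cT)$. Then $\theta$ is a derivation of $B/(w-1)$ which preserves the filtration by the order of pole along $\cC$. After rescaling, it acts on the $k$-th graded piece as multiplication by $k$. Its eigenspaces split the filtration compatibly with products, and hence the extension is trivial. This is a contradiction.

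Since $H^2(\cT)=0$, every deformation of the singular points of $\cS$ is induced by a formal deformation of the pair $(\cS,\cC)$. By \eqref{cohomology} the latter induces a formal deformation of $(B,w)$. Starting from smoothings, we get a formal arc in $\gM$ whose generic point lies in $\gM^{sm}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:reduction}]
Let $V\subset M_{0,n}$ be the image of $\gM^{sm}$. It is constructible, of dimension at most $d$. By Lemma~\ref{lmm:pinkham},
\[
V\subset\{\text{moduli of $\bp$-stars}\}\subset\{t\mid X_t\text{ is smoothable}\},
\]
and the last set is closed in the classical topology by (S1). It suffices to show that it is contained in $\overline V$. Then it is equal to $\overline V=\Sigma(\bp)$, and we conclude by Proposition~\ref{prp:analytic}.

Suppose that $X_t$ is smoothable. The arc of Proposition~\ref{prp:axis}(2) defines an extension $(B,w)$ of $R_t$. It is nontrivial, because in characteristic $0$ a nonconstant arc in the base of a semiuniversal deformation induces a nontrivial deformation. The singularities of $\cS$ are those of the fibers of $\Spec B$ over $w\ne0$, and they are smoothable by (S2). By Lemma~\ref{lmm:obstruction}, $t\in\overline V$.
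\end{proof}

\section{Collision of the arms}\label{sec:collision}

Throughout this section and the next we assume that $|\bp|=22$, so that $d=n-3$.

\subsection{The lattice of a clustering}
A \emph{clustering} is a partition of $\{1,\dots,n\}$ into three nonempty subsets $I_1,I_2,I_3$. We let
\[
a_s:=|I_s|,\qquad m_s:=\sum_{i\in I_s}p_i,\qquad L:=A_{m_1-1}\oplus A_{m_2-1}\oplus A_{m_3-1}.
\]
Let $\alpha_{s,1},\dots,\alpha_{s,m_s-1}$ be the chain of simple roots of the $s$-th summand. The \emph{lattice of the clustering} is the lattice $N$ obtained from $L$ by adjoining a basis vector $c$ with
\[
c^2=-2,\qquad c\cdot\alpha_{s,j}=\begin{cases}1&\text{if }j=a_s,\\0&\text{otherwise.}\end{cases}
\]
It has rank $20$. Let $h\in N\otimes\QQ$ be the projection of $c$ to $L^\perp$. By the Cauchy--Schwarz inequality $a_s^2/m_s\le\sum_{i\in I_s}1/p_i$, and hence
\begin{equation}\label{hsquare}
h^2=-2+\sum_{s=1}^3\frac{a_s(m_s-a_s)}{m_s}\ \ge\ n-2-\sum_{i=1}^n\frac1{p_i}>0.
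\end{equation}
Thus $N$ has signature $(1,19)$ and determinant $-m_1m_2m_3h^2$.

\begin{definition}
The clustering is \emph{admissible} if there is an embedding $N\subset\Lambda$ whose primitive closure is $\ZZ c+L'$, where $L\subset L'\subset L\otimes\QQ$ and $L'$ has the same roots as $L$.
\end{definition}

In particular, a clustering is admissible if $N$ has a primitive embedding into $\Lambda$. The rest of the section is devoted to the proof of the following result.

\begin{proposition}\label{prp:dominant}
If $\bp$ has an admissible clustering, then $\Sigma(\bp)=M_{0,n}$.
\end{proposition}

\subsection{The central $K3$ surface}
By surjectivity of the period map there is a $K3$ surface $S_0$ with Picard lattice $\ZZ c+L'$. Changing the marking by a sign and an element of the Weyl group, we may assume that $h$ is nef and that all $\alpha_{s,j}$ are effective. The roots orthogonal to $h$ are those of $L$. Hence the $\alpha_{s,j}$ are the classes of the irreducible curves orthogonal to $h$.

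\begin{claim}
The class $c$ is represented by a smooth rational curve $C$.
\end{claim}

\begin{proof}
The class $c$ is effective, because $c^2=-2$ and $c\cdot h=h^2>0$. The intersection number of $h$ with any divisor is an integer multiple of $h^2$. Thus $c=C+e$, where $C$ is an irreducible curve and $e$ is a nonnegative combination of the $\alpha_{s,j}$. If $e\ne0$, then $C^2=-2-2c\cdot e+e^2\le-4$, which is impossible.
\end{proof}

\subsection{Pulling the arms apart}
We identify $A_{m_s-1}$ with the lattice of vectors of sum zero in $\ZZ^{m_s}$, so that $\alpha_{s,j}=\epsilon_j-\epsilon_{j+1}$. The product of $c$ with such a vector is the sum of its first $a_s$ coordinates. For $J\subset\{1,\dots,m_s\}$, we let $A(J)$ be the root lattice spanned by the $\epsilon_j-\epsilon_k$ with $j,k\in J$.

Partition $\{1,\dots,m_s\}$ into \emph{blocks} $J_i$, for $i\in I_s$, such that $J_i$ has $p_i$ elements and contains exactly one of $1,\dots,a_s$. If $J_i=\{k_1<\dots<k_{p_i}\}$, let
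\[
e_{i,j}:=\epsilon_{k_j}-\epsilon_{k_{j+1}},\qquad1\le j\le p_i-1.
\]
These are positive roots of $L$, and they are the simple roots of $A(J_i)$. The classes $c$ and $e_{i,j}$ have the intersection numbers of a $\bp$-star.

Let $U$ be the locus in the Kuranishi space of $S_0$ where $c$ and all $e_{i,j}$ remain of type $(1,1)$. These are $23-n$ independent classes, and hence $U$ is smooth of dimension $n-3$. We denote by $S_b$ the fiber over $b\in U$, and we shrink $U$ whenever needed. On $S_0$ each of the classes $c,e_{i,j}$ has exactly one effective representative. By Riemann--Roch and semicontinuity the same holds on $S_b$, and the representatives $C_b$ and $E_{i,j,b}$ form flat families over $U$. The curves $C_b$ are smooth and rational.

Choose a $C^\infty$ trivialization of the family, and a regular neighborhood $W\subset S_0$ of the union of the curves $\alpha_{s,j}$. We may assume that all $E_{i,j,b}$ are contained in $W$. Then their irreducible components have classes in $L$, and hence these classes are roots of $L$. They are positive roots, because $S_b$ has a K\"ahler class close to a fixed K\"ahler class of $S_0$. In particular $C_b$ is not a component of $E_{i,1,b}$. Since $c\cdot e_{i,1}=1$, the two divisors meet in a single point
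\[
x_i(b)\in C_b,
\]
which depends holomorphically on $b$. For $i\in I_s$, the point $x_i(0)$ is the intersection of $C$ with the curve $\alpha_{s,a_s}$. Thus at $b=0$ the marked points form three clusters, at three distinct points of $C$.

For $b\in U$, call $j,k\in\{1,\dots,m_s\}$ \emph{$b$-equivalent} if $\epsilon_j-\epsilon_k$ is of type $(1,1)$ on $S_b$. Each equivalence class is a union of blocks.

\begin{claim}\label{clm:collision}
All components of $E_{i,j,b}$ have their classes in $A(J)$, where $J$ is the $b$-equivalence class containing $J_i$. If $i,i'\in I_s$ and $x_i(b)=x_{i'}(b)$, then $J_i$ and $J_{i'}$ lie in the same $b$-equivalence class.
\end{claim}

\begin{proof}
Each root of $L$ of type $(1,1)$ belongs to one of the mutually orthogonal lattices $A(J')$, where $J'$ runs through the $b$-equivalence classes for $s=1,2,3$. If $J'\ne J$, the part of $E_{i,j,b}$ consisting of the components with class in $A(J')$ is an effective divisor of class zero, hence it is empty. This proves the first statement. Curves whose classes lie in different lattices $A(J')$ are disjoint, and the second statement follows.
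\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:dominant}]
Choose one index in each cluster, and identify $C_b$ with $\PP^1$ by sending the three corresponding points to $0,1,\infty$. The remaining points define a holomorphic map
\[
\varphi\colon U\longrightarrow(\PP^1)^{n-3}.
\]
Suppose that $\varphi(b)=\varphi(0)$. By Claim~\ref{clm:collision} there is only one $b$-equivalence class for each $s$. Hence all of $N$ is of type $(1,1)$ on $S_b$. Since $N$ has rank $20$, local Torelli gives $b=0$. Thus $0$ is isolated in its fiber. Source and target of $\varphi$ are smooth of the same dimension, and therefore $\varphi(U)$ contains a neighborhood of $\varphi(0)$.

Let $U'\subset U$ be the set of points $b$ such that the $b$-equivalence classes are the blocks. Its complement is a finite union of hypersurfaces, so that $\varphi(U')$ has positive measure. Let $b\in U'$. By Claim~\ref{clm:collision}, the components of $E_{i,j,b}$ are positive roots of $A(J_i)$. Their sum $e_{i,j}$ is a simple root, and hence $E_{i,j,b}$ is irreducible and reduced. Thus $C_b$ and the $E_{i,j,b}$ form a $\bp$-star, with modulus $\varphi(b)$. It follows that the moduli of $\bp$-stars are Zariski dense in $M_{0,n}$.
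\end{proof}

\section{Existence of admissible clusterings}\label{sec:lattice}

\subsection{Nikulin's criterion}
We will use the following case of Theorem~1.12.2 of \cite{nikulin79}.

\begin{theorem}[Nikulin]\label{thm:nikulin}
Let $M$ be an even lattice of signature $(1,19)$ such that $M^\vee/M$ is generated by two elements. Suppose that, for every prime $\ell$ such that the $\ell$-part of $M^\vee/M$ is not cyclic, the following holds:
\begin{enumerate}
\item if $\ell=2$, there is $x\in M^\vee$ with $2x\in M$ and $x^2\in\frac12+\ZZ$;
\item if $\ell$ is odd, $M\otimes\ZZ_\ell$ has a unimodular sublattice of rank $18$ whose determinant is $-1$ up to the square of a unit.
\end{enumerate}
Then $M$ has a primitive embedding into $\Lambda$.
\end{theorem}

Let us compare this with Nikulin's formulation. In~(1), the element $x$ spans an orthogonal summand of order $2$ of the discriminant form, and then his condition at $2$ is void. In~(2), his condition is that the orthogonal complement of the unimodular sublattice have determinant $|M^\vee/M|=-\det M$ up to the square of a unit.

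The basis of $N$ is the set of vertices of a tree. Call a set of vertices \emph{balanced} if no two of them are adjacent, and every vertex of the tree is adjacent to an even number of them. If a balanced set has $k$ elements, half of its sum is an element of $N^\vee$ of square $-k/2$. Thus \emph{a balanced set of odd cardinality gives condition~(1)}.

\subsection{Clusterings with two singletons}
Suppose that $I_1=\{1\}$ and $I_2=\{2\}$; we are free to reorder $\bp$ beforehand. Let
\[
p:=p_1,\qquad q:=p_2,\qquad a:=a_3=n-2,\qquad b:=m_3-a,
\]
so that $p+q+a+b=22$. The tree of $N$ is the union of two paths and one more edge. The first path has $p+q-1$ vertices, with $c$ in position $p$. The second has $a+b-1$ vertices, and the extra edge joins $c$ to its vertex in position $a$.

\begin{lemma}\label{lmm:cyclic}
For such a clustering, $N^\vee/N$ is generated by two elements and its odd part is cyclic. If $p+q$ is odd, then $N^\vee/N$ is cyclic.
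\end{lemma}

\begin{proof}
The minimal number of generators of the $\ell$-part is the dimension of the radical of $N\otimes\FF_\ell$. Consider a vector in the radical, with coefficients $X$ at $c$ and $Y$ at $\alpha_{3,a}$. On each of the four legs of the tree, the coefficients read from the free end are $\xi_k,2\xi_k,3\xi_k,\dots$, up to and including the junction. (If a leg is empty, let $\xi_k=Y$.) The conditions are
\[
p\xi_1=q\xi_2=X,\qquad a\xi_3=b\xi_4=Y,\qquad\xi_1+\xi_2=Y,\qquad\xi_3+\xi_4=X.
\]
Eliminating all unknowns except $\xi_1$ and $\xi_3$, we identify the radical with the kernel of
\[
\begin{pmatrix}p+q&-qa\\-pb&a+b\end{pmatrix}.
\]
If it has dimension $2$, then $\ell$ divides $p+q$ and $a+b$, and hence $\ell\in\{2,11\}$. If $\ell=11$, then $p+q=a+b=11$, so that $11\nmid qa$, a contradiction.
\end{proof}

\subsection{The choice of the clusters}

\begin{proposition}\label{prp:admissible}
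Every signature with $|\bp|=22$, other than $(2,10,10)$ and $(2^{11})$, has an admissible clustering.
\end{proposition}

\begin{proof}
In the first three cases we take a clustering with two singletons, and we obtain a primitive embedding of $N$ from Theorem~\ref{thm:nikulin} and Lemma~\ref{lmm:cyclic}.

\smallskip\noindent
\emph{Case 1: the $p_i$ do not all have the same parity.} Choose $p+q$ odd. Then $N^\vee/N$ is cyclic.

\smallskip\noindent
\emph{Case 2: the $p_i$ are even, and not all congruent modulo $4$.} Choose $p+q\equiv2\pmod4$. The vertices in odd position on the first path do not include $c$. They form a balanced set of odd cardinality $(p+q)/2$.

\smallskip\noindent
\emph{Case 3: the $p_i$ are odd.} Then $n$, $a$ and $b$ are even. If the $p_i$ are not all congruent modulo $4$, choose $p+q\equiv0\pmod4$. The vertices in odd position on the second path form a balanced set, of odd cardinality $(a+b)/2$.

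If the $p_i$ are all congruent modulo $4$, then $p+q\equiv2\pmod4$. Moreover $np\equiv22\pmod4$, so that $n\equiv2$ and $a\equiv0\pmod4$. Take the vertices in odd position on the first path, which include $c$, together with $\alpha_{3,1},\alpha_{3,3},\dots,\alpha_{3,a-1}$. This is a balanced set, of odd cardinality $(p+q+a)/2$.

\smallskip\noindent
\emph{Case 4: the $p_i$ are even and all congruent modulo $4$.} Since $|\bp|=22$, all $p_i\equiv2\pmod4$, and $n$ is odd. Consider a clustering such that all $a_s$ are odd and one of the $m_s$ is equal to $6$. Each $m_s$ is congruent to $2$ modulo $4$, and \eqref{hsquare} gives $\det N\equiv4\pmod8$.

Let $\gamma$ be half the sum of the roots in odd position on the two other chains. There are $(22-6)/2=8$ such roots. We have $\gamma^2=-4$, $\gamma\cdot c=1$ and $\gamma\in L^\vee$. Hence $N':=N+\ZZ\gamma$ is an even lattice, of odd determinant. All vectors of $\gamma+L$ have sixteen coordinates in $\frac12+\ZZ$, and therefore square at most $-4$. Thus $L+\ZZ\gamma$ has the same roots as $L$, and it suffices to embed $N'$ primitively. Its discriminant group is the odd part of that of $N$.

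If $6$ occurs in $\bp$, take a clustering with two singletons and $p=6$. If $\bp=(2^4,14)$, take the one with $p=2$ and $q=14$. In both cases the discriminant group of $N'$ is cyclic by Lemma~\ref{lmm:cyclic}.

The remaining signatures are $(2^6,10)$, $(2,10,10)$ and $(2^{11})$; note that $(2,2,18)$ is not a signature. For $(2^6,10)$ take the clusters $(2,2,2)$, $(2)$, $(2,2,10)$. Then
\[
L=A_5\oplus A_1\oplus A_{13},\qquad h^2=\tfrac{33}{14},\qquad\det N=-396,\qquad\det N'=-99.
\]
Only $\ell=3$ has to be considered. The sublattice $A_4\oplus A_1\oplus A_{13}$ has rank $18$ and determinant $140\equiv-1\pmod3$, so that condition~(2) of Theorem~\ref{thm:nikulin} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for Item (2)]
The first assertion and Item~(3) are Proposition~\ref{prp:reduction}. For $|\bp|=22$, Item~(1) follows from Propositions~\ref{prp:dominant} and~\ref{prp:admissible}.

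If $|\bp|<22$, add $22-|\bp|$ to a smallest entry, and call the result $\bp'$. Then $\bp'\ne(2^{11})$, because it has an entry larger than $2$. Also $\bp'\ne(2,10,10)$, because a signature with $n=3$ has at most one entry equal to $2$. Hence $\Sigma(\bp')=M_{0,n}$. Shortening one arm of a $\bp'$-star gives a $\bp$-star with the same modulus, and thus $\Sigma(\bp)=M_{0,n}$.
\end{proof}

\section{The two exceptional signatures}\label{sec:exceptions}

\subsection{Even sets of curves}
Recall that if a sum of $k>0$ disjoint smooth rational curves on a $K3$ surface is divisible by $2$ in the Picard group, then $k\in\{8,16\}$, see \cite{nikulin75}. Given a $\bp$-star with all $p_i$ even, let
\[
\eta_i:=E_{i,1}+E_{i,3}+\dots+E_{i,p_i-1}.
\]

\begin{lemma}\label{lmm:arf}
Let $\bp=(2,10,10)$ or $\bp=(2^{11})$. For every $\bp$-star there is a nonempty set $J\subset\{1,\dots,n\}$ of even cardinality such that $\sum_{i\in J}\eta_i$ is divisible by $2$.
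\end{lemma}

\begin{proof}
Let $Q$ be the lattice spanned by the star, and give $V:=Q/2Q$ the quadratic form $x^2/2$. The classes $\eta_i+\eta_j$ span a subspace $V_0$ of dimension $n-1$. It is orthogonal to $V$, and the quadratic form vanishes on it.

Let $Q_1\subset Q$ be spanned by all curves except the last one of each of the arms $2,\dots,n$. It has rank $24-2n$. Its determinant is $-45$ for $(2,10,10)$, and $3$ for $(2^{11})$. Both numbers are congruent to $3$ modulo $8$, hence $V_1:=Q_1/2Q_1$ is nondegenerate with Arf invariant $1$. Thus $V=V_0\oplus V_1$, and $V_0$ is the radical of $V$.

Suppose that $V\to\Lambda/2\Lambda$ is injective. The orthogonal complement of $V_1$ has dimension $2n-2$ and contains the totally singular subspace $V_0$, so that it has Arf invariant $0$. Then $\Lambda/2\Lambda$ has Arf invariant $1$, which is false because $\det\Lambda=-1$. Hence the kernel of $V\to\Lambda/2\Lambda$ is nonzero, and it is contained in $V_0$.
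\end{proof}

For $(2,10,10)$ the lemma would produce an even set of $6$ or $10$ curves. Thus $\Sigma(2,10,10)$ is empty, as is known from \cite{lo83,pinkham83}.

\subsection{The signature $(2^{11})$}
Let $\Delta\subset M_{0,11}$ be the set of configurations which satisfy \eqref{octic} after reordering. In homogeneous terms, \eqref{octic} reads
\begin{equation}\label{forms}
f=g^2+k^2r,
\end{equation}
where $f$ is a binary octic vanishing at $x_1,\dots,x_8$, the cubic $k$ vanishes at $x_9,x_{10},x_{11}$, and $g,r$ are forms of degrees $4,2$. In an affine coordinate, \eqref{forms} can be solved if and only if one of the eight square roots of $f$ modulo $k^2$ is represented by a polynomial of degree at most $4$. This is the single equation
\begin{equation}\label{residue}
\sum_{j=9}^{11}\pm\operatorname{Res}_{x_j}\frac{\sqrt f\,dx}{k^2}=0
\end{equation}
for some choice of signs. For fixed $k$ the pairs $(g,r)$ depend on $8$ parameters and the octics on $9$, so that $\Delta\ne M_{0,11}$. Hence $\Delta$ is a closed hypersurface. The next result completes the proof of Theorem~\ref{thm:main}.

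\begin{proposition}
$\Sigma(2^{11})=\Delta$, and $\Delta$ is not empty.
\end{proposition}

\begin{proof}
Let $C,E_1,\dots,E_{11}$ be a $(2^{11})$-star on a $K3$ surface $S$. We show that its modulus lies in $\Delta$. Since $\Delta$ is closed, we may deform $S$ together with the star, and assume that $S$ has Picard number $12$. By Lemma~\ref{lmm:arf} we may also assume that $E_1+\dots+E_8=2\delta$. In what follows $i$ ranges over $1,\dots,8$, and $j,j'$ over $9,10,11$. Let $H:=C+\delta$. Then
\[
H^2=2,\qquad H\cdot C=2,\qquad H\cdot E_i=0,\qquad H\cdot E_j=1.
\]
Since $2H=2C+\sum E_i$, the class $H$ is nef, and $h^0(H)=3$. The class $\delta$ is not effective, because the only divisor in $|2\delta|$ is reduced. Hence $H^0(H)\to H^0(\cO_C(H))$ is an isomorphism.

We claim that $|H|$ has no base points. Otherwise $|H|=|2P|+\Gamma$, where $P$ is an elliptic curve and $\Gamma$ is a smooth rational curve with $P\cdot\Gamma=1$, see \cite{saintdonat}. There are no base points on $C$. Thus $\Gamma$ is disjoint from $C$, and it is not a curve of the star. From $H=2P+\Gamma$ we get $\Gamma\cdot E_i=0$ and $\Gamma\cdot E_j=1$. As the star spans the rational Picard group, these numbers force
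\[
\Gamma=\tfrac17\bigl(3H-2E_9-2E_{10}-2E_{11}\bigr).
\]
Then $\Gamma^2=-6/7$, which is absurd.

Therefore $|H|$ defines a map $\pi\colon S\to\PP^2$ of degree $2$, which embeds $C$ as a smooth conic $\{q=0\}$. The only divisor in $|2H-C|$ is $C+\sum E_i$, hence $\pi^*q$ has divisor $2C+\sum E_i$. It follows that the conic is part of the branch curve, and $S$ is the minimal resolution of a double plane
\[
y^2=qF,
\]
where $F$ is a quartic. The multiplicity of $\pi^*F$ along $E_i$ is odd. Thus $F$ restricts on the conic to an octic $f$ with roots $x_1,\dots,x_8$. The curve $E_j$ maps isomorphically to a line $\{T_j=0\}$, tangent to the conic at $x_j$.

Identify $\PP^2$ with the space of binary quadrics, in such a way that $q(\lambda\mu)=\det(\lambda,\mu)^2$ for linear forms $\lambda,\mu$. Write $x_j=[\lambda_j^2]$. The line $\{T_j=0\}$ consists of the quadrics $\lambda_j\mu$, and on it $q=\sigma_j^2$, where $\sigma_j(\lambda_j\mu):=\det(\lambda_j,\mu)$. Hence on $E_j$ we have $y=\sigma_jG_j$, where $G_j$ is a quadratic form on the line such that $G_j^2=F$.

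Two of the lines meet at $\lambda_j\lambda_{j'}$, and there $\sigma_j=-\sigma_{j'}\ne0$. If $F\ne0$ at this point, it has two preimages in $S$. The disjoint curves $E_j,E_{j'}$ pass through different ones, so that $\sigma_jG_j=-\sigma_{j'}G_{j'}$, i.e.~$G_j=G_{j'}$. If $F=0$ at this point, then $G_j=G_{j'}=0$. In conclusion, the $G_j$ glue to a section of $\cO(2)$ on the triangle $\{T_9T_{10}T_{11}=0\}$, which is the restriction of a quadratic form $G$ on $\PP^2$. Therefore
\begin{equation}\label{quartic}
F=G^2+T_9T_{10}T_{11}T
\end{equation}
for a linear form $T$. Restricting to the conic we get \eqref{forms}. This proves that $\Sigma(2^{11})\subset\Delta$.

Conversely, fix three tangent lines, and define $F$ by \eqref{quartic} with general $G$ and $T$. By Bertini's theorem the quartic is smooth, and it meets the conic in eight distinct points, none of them on the three lines. On the minimal resolution of $y^2=qF$, consider the curve over the conic, the eight exceptional curves, and the three curves $\{T_j=0,\ y=\sigma_jG\}$. The last three are pairwise disjoint, because $G$ does not vanish at the vertices of the triangle. Hence we get a $(2^{11})$-star. Every pair $(g,r)$ is the restriction of a pair $(G,T)$, and so the moduli of these stars, with all their reorderings, are dense in $\Delta$.
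\end{proof}

\begin{remark}
The proof shows where the missing modulus has gone. Replacing $G$ by $G+\tau q$ in \eqref{quartic} gives a one-parameter family of $K3$ surfaces in which the eleven points on the conic do not move.
\end{remark}

\begin{remark}
For a Fuchsian group of genus $g$, the same count of parameters leads to the inequality $2g+|\bp|\le22$. For $n=0$ this is the bound $g\le11$ for a general curve to lie on a $K3$ surface, where the only exception is $g=10$ \cite{mm,mukai}. Theorem~\ref{thm:main} settles the opposite extreme $g=0$. We do not know the list of exceptions in between.
\end{remark}

\begin{thebibliography}{GHK15}

\bibitem[Dol75]{dolgachev}
I.~V. Dolgachev, \emph{Automorphic forms and quasihomogeneous singularities}, Funkcional. Anal. i Prilo\v zen. \textbf{9} (1975), no.~2, 67--68.

\bibitem[Ebe03]{ebeling}
W.~Ebeling, \emph{The Poincar\'e series of some special quasihomogeneous surface singularities}, Publ. Res. Inst. Math. Sci. \textbf{39} (2003), 393--413.

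\bibitem[Eng18]{engel}
P.~Engel, \emph{Looijenga's conjecture via integral-affine geometry}, J. Differential Geom. \textbf{109} (2018), 467--495.

\bibitem[GHK15]{ghk}
M.~Gross, P.~Hacking, and S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 65--168.

\bibitem[GL85]{gl}
G.-M. Greuel and E.~Looijenga, \emph{The dimension of smoothing components}, Duke Math. J. \textbf{52} (1985), 263--272.

\bibitem[HS04]{hs}
M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem[Lau77]{laufer}
H.~B. Laufer, \emph{On minimally elliptic singularities}, Amer. J. Math. \textbf{99} (1977), 1257--1295.

\bibitem[Laz09]{laza}
R.~Laza, \emph{Deformations of singularities and variation of GIT quotients}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2109--2161.

\bibitem[Loo81]{lo81}
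E.~Looijenga, \emph{Rational surfaces with an anticanonical cycle}, Ann. of Math. (2) \textbf{114} (1981), 267--322.

\bibitem[Loo83]{lo83}
E.~Looijenga, \emph{The smoothing components of a triangle singularity. I}, Singularities, Part 2 (Arcata, 1981), Proc. Sympos. Pure Math., vol.~40, Amer. Math. Soc., 1983, pp.~173--183.

\bibitem[Loo84]{lo84}
E.~Looijenga, \emph{The smoothing components of a triangle singularity. II}, Math. Ann. \textbf{269} (1984), 357--387.

\bibitem[LW86]{lw}
E.~Looijenga and J.~Wahl, \emph{Quadratic functions and smoothing surface singularities}, Topology \textbf{25} (1986), 261--291.

\bibitem[MM83]{mm}
S.~Mori and S.~Mukai, \emph{The uniruledness of the moduli space of curves of genus $11$}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math., vol.~1016, Springer, 1983, pp.~334--353.

\bibitem[Muk88]{mukai}
S.~Mukai, \emph{Curves, $K3$ surfaces and Fano $3$-folds of genus $\le10$}, Algebraic geometry and commutative algebra, Vol.~I, Kinokuniya, 1988, pp.~357--377.

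\bibitem[Nik75]{nikulin75}
V.~V. Nikulin, \emph{On Kummer surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 278--293.

\bibitem[Nik79]{nikulin79}
V.~V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 111--177.

\bibitem[Pin74]{pinkham74}
H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque, vol.~20, Soc. Math. France, 1974.

\bibitem[Pin77]{pinkham77}
H.~Pinkham, \emph{Normal surface singularities with $\CC^*$ action}, Math. Ann. \textbf{227} (1977), 183--193.

\bibitem[Pin78]{pinkham78}
H.~Pinkham, \emph{Deformations of normal surface singularities with $\CC^*$ action}, Math. Ann. \textbf{232} (1978), 65--84.

\bibitem[Pin83]{pinkham83}
H.~Pinkham, \emph{Smoothings of the $D_{pqr}$ singularities, $p+q+r=22$}, Singularities, Part 2 (Arcata, 1981), Proc. Sympos. Pure Math., vol.~40, Amer. Math. Soc., 1983, pp.~373--377.

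\bibitem[PS26]{ps}
H.~Park and D.~Shin, \emph{$\QQ$-Gorenstein smoothings of quotient-cusp singularities}, arXiv:2612.16028, 2026.

\bibitem[Rim80]{rim}
D.~S. Rim, \emph{Equivariant $G$-structure on versal deformations}, Trans. Amer. Math. Soc. \textbf{257} (1980), 217--226.

\bibitem[Sch71]{schlessinger}
M.~Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971), 17--26.

\bibitem[SD74]{saintdonat}
B.~Saint-Donat, \emph{Projective models of $K$-$3$ surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem[Ste83]{steenbrink}
J.~H.~M. Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Singularities, Part 2 (Arcata, 1981), Proc. Sympos. Pure Math., vol.~40, Amer. Math. Soc., 1983, pp.~513--536.

\bibitem[Wah81]{wahl81}
J.~Wahl, \emph{Smoothings of normal surface singularities}, Topology \textbf{20} (1981), 219--246.

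\bibitem[Wah82]{wahl82}
J.~Wahl, \emph{Derivations of negative weight and non-smoothability of certain singularities}, Math. Ann. \textbf{258} (1982), 383--398.

\bibitem[Wah85]{wahl85}
J.~Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. \textbf{55} (1985), 269--288.

\bibitem[Wah15]{wahl15}
J.~Wahl, \emph{Milnor and Tjurina numbers for smoothings of surface singularities}, Algebr. Geom. \textbf{2} (2015), 315--331; arXiv:1307.6491.

\bibitem[Wat81]{watanabe}
K.-i. Watanabe, \emph{Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J. \textbf{83} (1981), 203--211.

\end{thebibliography}
\end{document}
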